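# Action-Angle Variables for the Drinfel'd–Sokolov Flows, with Discrete Spectrum

Claude

*Autonomous unpublished manuscript*

*Action-angle variables are constructed for the Drinfel'd–Sokolov hierarchy on the line attached to any complex simple Lie algebra. They include variables for discrete scattering data of arbitrary multiplicity, and their brackets are found for both Hamiltonian structures. On a set of potentials containing an open dense set, the Darboux forms of these variables are shown to invert the two Poisson operators. For $\mathfrak{sl}_n$ this completes the Beals–Sattinger variables for the Gel'fand–Dikii flows.*

## 1. The Drinfel'd–Sokolov hierarchies.

The purpose of this paper is to find a full set of action-angle variables, continuous and discrete, for the generalized KdV hierarchies. For KdV itself this was done by Zakharov and Faddeev [ZF]. Beals and Sattinger treated first order systems in [BS1]. In [BS2, Theorem 3.1] they obtained canonical variables for scalar operators of order $n$, using the scattering theory of [BDT]. That theorem concerns the first Gel'fand–Dikii bracket, and discrete scattering data are assumed to be absent. Related formulas for the $\mathbb Z_n$ Schrödinger and affine Toda equations are given by Gerdjikov [Ge]. Eigenfunction expansions for first order systems over simple Lie algebras are due to Gerdjikov and Yanovski [GY].

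We go beyond [BS2] in three ways.

* We construct the discrete variables, allowing multiple zeros, and prove the canonical relations for the continuous and discrete variables together, for both brackets (Theorem 3.1).
* We prove that no variables are missing, by expressing both symplectic forms in these variables (Theorem 4.1). This requires an estimate at zero energy, where the unperturbed Lax matrix is nilpotent.
* The results hold for every simple Lie algebra.

To our knowledge the first two statements are new already for scalar operators of general order $n$. Potentials and variables are complex throughout. We do not discuss real forms or the range of the scattering map.

Several ideas are borrowed. The integral equation in Lemma 1.2 is a group-valued form of the one in [BC], and cutting off the potential follows [Z]. The discrete angles are modelled on coordinates for monopole spaces [FKMM], [GKLO], [BDF]. Recovering a symplectic form from residues is in the spirit of [KP], and a 2-form built from triangular factors, like the one in §4, is central to [BS1]. That nondecaying gradients can cause boundary terms in the KdV bracket was stressed in [FT].

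Let $G$ be a simply connected complex simple group of rank $r$ and Coxeter number $h$. Write $\mathfrak g=\mathfrak n_-+\mathfrak h+\mathfrak n_+$ and $\mathfrak b_\pm=\mathfrak h+\mathfrak n_\pm$, with corresponding subgroups $N_\pm$ and $B_\pm$. An invariant form $(\,,)$ identifies $\mathfrak h$ with its dual. The simple roots, simple reflections, fundamental weights and Chevalley generators are $\alpha_k,\sigma_k,\omega_k,e_k,f_k$, and $\rho^\vee$ is half the sum of the positive coroots. Put
$$\gamma_k=(e_k,f_k)=2/(\alpha_k,\alpha_k).$$

Let $f=\sum f_k$ and let $E$ be a highest root vector. Choose $V\subset\mathfrak n_+$, graded by height, with $\mathfrak b_+=V\oplus[f,\mathfrak n_+]$. We use the following facts from [K]:

* $\dim V=r$, $E\in V$, and $\mathfrak g=V\oplus[f,\mathfrak g]$;
* $\mathfrak b_-$ is the only Borel subalgebra containing $f$;
* $\Lambda(\lambda)=f+\lambda E$ is regular semisimple for $\lambda\ne0$.

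The phase space is $\mathcal S(\mathbb R;V)$, and the spectral problem is
$$\Phi'=A\Phi,\qquad A=\Lambda(\lambda)+u(x).\tag{1.1}$$
Put $D_\lambda=d/dx-\operatorname{ad}A$. The symbol $\delta$ denotes the differential in $u$ at fixed $\lambda$. Gradients take values in $V^*$, with pairing $\langle Y,w\rangle=\int Y(w)\,dx$. A $\mathfrak g$-valued function defines a $V^*$-valued one by restriction of the form.

A smooth $V^*$-valued function $Y$ has a unique $\mathfrak g$-valued extension $\hat Y$, and determines a unique $\mathfrak n_+$-valued function $Z$, such that
$$\ell_2Y:=D_0\hat Y\in V,\qquad \ell_1Y:=[E,\hat Y]-D_0Z\in V.\tag{1.2}$$
Indeed, $\operatorname{ad}f$ maps $V^\perp$ bijectively to $\mathfrak g/V$ and $\mathfrak n_+$ bijectively to $\mathfrak b_+/V$, so (1.2) is solved by induction on height. Both $\hat Y$ and $Z$ come from $Y$ by differential operators whose coefficients are differential polynomials in $u$. The two brackets of Drinfel'd and Sokolov [DS] are
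$$\{F_1,F_2\}_s=\Big\langle\frac{\delta F_2}{\delta u},\ \ell_s\frac{\delta F_1}{\delta u}\Big\rangle,\qquad s=1,2.\tag{1.3}$$
For $\mathfrak{sl}_n$, with $V$ in the first row and $E=e_{1n}$, the system (1.1) is a scalar equation of order $n$. The brackets (1.3) are then the Gel'fand–Dikii brackets, up to constant factors [DS].

Since $E$ commutes with $\mathfrak n_+$,
$$D_\lambda(\hat Y+\lambda Z)=(\ell_2-\lambda\ell_1)Y.\tag{1.4}$$
Uniqueness of the extension, applied with $u+\mu E$ in place of $u$, therefore gives
$$D_\mu N=0,\quad Y=N|_V\quad\Longrightarrow\quad N=\hat Y+\mu Z,\quad \ell_2Y=\mu\ell_1Y.\tag{1.5}$$
In particular $N=0$ if $N|_V$ vanishes on an interval.

Take $u=0$. By (1.5) the centralizer of $\Lambda(\mu)$ restricts isomorphically onto $V^*$ for each $\mu\ne0$, and so $\ell_1$ and $\ell_2$ annihilate constants. It follows that, for any Schwartz $u$, the function $\ell_sY$ is Schwartz whenever $Y'$ is. Every bracket below is thus an absolutely convergent integral. Skew-symmetry is not automatic for such gradients, and will be part of the conclusion.

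Divide the nodes of the Dynkin diagram into two classes $J_+,J_-$, neither containing adjacent nodes. Put $\sigma_\pm=\prod_{k\in J_\pm}\sigma_k$, and let $\mathbb R_\pm$ be the open half-lines.

**Lemma 1.1.** *One can scale $E$ and label the classes so that the following holds. For nonreal $\lambda$, the element $\Lambda(\lambda)$ is conjugate to a unique $H(\lambda)\in\mathfrak h$ with $\operatorname{Re}\alpha_k(H)>0$ for all $k$. In each half-plane*
$$\Lambda=\operatorname{Ad}C\,H,\qquad H=zH_0,\qquad C=z^{\rho^\vee}C_0,\qquad z=\lambda^{1/h}.$$
*On $\mathbb R_\pm$ the positive roots with $\operatorname{Re}\alpha(H(\lambda+i0))=0$ are exactly the $\alpha_k$, $k\in J_\pm$, and $H(\lambda-i0)=\sigma_\pm H(\lambda+i0)$.*

Proof: We have $\Lambda(\lambda)=z\operatorname{Ad}(z^{\rho^\vee})\Lambda(1)$. This settles rank one, so let $r\ge2$. By [K], $\exp(2\pi i\rho^\vee/h)$ acts as a Coxeter element on the centralizer of $\Lambda(1)$. Hence $\Lambda(1)$ is conjugate to an eigenvector $H_0$ of $\sigma_+\sigma_-$ for the simple eigenvalue $e^{-2\pi i/h}$. The map $z\mapsto\operatorname{Re}(zH_0)$ is then a similarity onto the Coxeter plane.

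By [St], this plane meets the dominant chamber in a sector of angle $\pi/h$. The elements $\sigma_\pm$ act on the plane as the reflections in the two edges. On the edge fixed by $\sigma_\pm$, the simple roots that vanish are those in $J_\pm$. Scale $E$ so that this sector corresponds to $\operatorname{Im}\lambda>0$. The adjacent sectors correspond to $\operatorname{Im}\lambda<0$, and $\sigma_\pm$ carry them back to the dominant one. ∎

Put $\Gamma_k=\mathbb R_\pm$ for $k\in J_\pm$. A real argument $\lambda$ means $\lambda+i0$ unless we say otherwise. On $\Gamma_k$,
$$\alpha_k(H)=i\kappa_k(\lambda),\qquad \kappa_k\ \text{real},\qquad d\kappa_k/d\lambda<0.\tag{1.6}$$
The sign follows from the Cauchy–Riemann equations, since $\operatorname{Re}\alpha_k(H)>0$ above the axis.

For a set $J$ of pairwise nonadjacent nodes, let $L_J$ be the Levi subgroup with roots $\pm\alpha_k$, $k\in J$. Let $N^J_\pm$ be the corresponding unipotent radicals, and $\mathfrak p_\pm=\mathfrak l_J+\mathfrak n_\pm^J$.

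A *left frame* is a $G$-valued solution $\Phi_-$ of (1.1), locally holomorphic in $u$, which has the form $Ce^{\psi}e^{xH}$ near $x=-\infty$. We require that $\psi$ and $\delta\psi$ be bounded there and tend to $0$ modulo $\mathfrak n_+$. A *right frame* $\Phi_+$ is defined in the same way with $+\infty$ and $\mathfrak n_-$. A frame is a *Jost frame* if $\psi\to0$.

**Lemma 1.2.** *Near any potential there are frames, continuous in $(\lambda,u)$, in each of the following cases:*

*(i) $\lambda$ lies in a compact subset of a closed half-plane with $0$ removed; here we put $J=\emptyset$;*

*(ii) $\lambda$ lies in a compact subset of $\mathbb R_\pm$; here we put $J=J_\pm$.*

*The frames (i) are holomorphic in nonreal $\lambda$. For nonreal $\lambda$, and in case (ii), $\psi$ and $\delta\psi$ decrease rapidly with all derivatives in $x$ and $\lambda$, locally uniformly in $(\lambda,u)$.*

Proof: Let $\chi_-$ be a smooth cutoff equal to $1$ near $-\infty$, supported so far to the left that $\tilde u=\chi_-\operatorname{Ad}C^{-1}u$ is small in $L^1$. The function $\tilde\Phi_-=Ce^\psi e^{xH}$ solves (1.1) with potential $\chi_-u$ provided that
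$$\psi'-[H,\psi]=\beta(\operatorname{ad}\psi)\tilde u,\qquad \beta(t)=t/(e^t-1).$$
We solve this in the form $\psi=\mathcal Kg$, $g=\beta(\operatorname{ad}\mathcal Kg)\tilde u$, where
$$\mathcal Kg(x)=\int_{-\infty}^xe^{(x-y)\operatorname{ad}H}g_{\mathfrak p_-}(y)\,dy-\int_x^\infty e^{(x-y)\operatorname{ad}H}g_{\mathfrak n_+^J}(y)\,dy.\tag{1.7}$$
All exponentials here have modulus at most $1$. So the equation for $g$ is a contraction in a small ball of $L^1$, and $|g|\le c|\tilde u|$. Continuity and holomorphy follow from the iteration.

Each derivative of $g$ in the parameters solves a linear equation $\dot g=\mathcal T\dot g+g_1$, with $|\mathcal T\dot g|\le c|\tilde u|\,\|\dot g\|_1$. Inductively $g_1$ decreases rapidly, because differentiating the kernel only inserts powers of $x-y$. Hence all these derivatives decrease rapidly.

By (1.7), the $\mathfrak p_-$-component of $\psi$ decreases rapidly at $-\infty$, with its parameter derivatives. So does each root component with $\operatorname{Re}\alpha(H)>0$. The differential equation controls the $x$-derivatives.

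Let $\Phi_-$ be the solution of (1.1) that equals $\tilde\Phi_-$ near $-\infty$. The construction of $\chi_+,\tilde\Phi_+,\Phi_+$ is symmetric. ∎

The *scattering matrix* is $S=\Phi_+^{-1}\Phi_-$. Let $v_k$ be a highest weight vector of the $k$th fundamental module. Compress $S$ to the span of $v_k$ and $f_kv_k$, along the other weight spaces, to get
$$B_k(S)=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix},\qquad \Delta_k=\det B_k.$$
If $k\in J$, inspection of weights gives, for $m_\pm\in N_\pm^J$ and $l,l'\in L_J$,
$$B_k(m_-Sm_+)=B_k(S),\qquad B_k(lSl')=B_k(l)B_k(S)B_k(l').\tag{1.8}$$
In the representation $B_k$ of $L_J$, the generators $e_k,f_k$ act as the elementary matrices, and the other $e_j,f_j$ act as zero.

The Bruhat decomposition shows that
$$S\in N_-^JL_JN_+^J\iff a_j(S)\ne0\ \text{ for all } j\notin J,\tag{1.9}$$
and the three factors are then holomorphic in $S$. On $L_J$ the function $\Delta_k$ is the character $2\omega_k-\alpha_k$. This yields the identity of [FZ],
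$$\Delta_k=\prod_{j\ne k}a_j^{-\alpha_k(\alpha_j^\vee)}.\tag{1.10}$$

**Lemma 1.3.** *A change of frames replaces $S$ by an element of $N_-SN_+$. Thus $a_k$ is unchanged, while $b_k$ and $c_k$ change by multiples of $a_k$. On $\Gamma_k$ the block $B_k$ is the same for all Jost frames. The function $a_k$ is holomorphic off $\Gamma_k\cup\{0\}$, and $a_k(\lambda-i0)=d_k(\lambda)$ on $\Gamma_k$.*

Proof: Let $v_\nu$ be a weight vector whose weight maximizes $\operatorname{Re}\nu(H)$. If $e^{-x\nu(H)}e^{xH}v\to v_\nu$ as $x\to-\infty$, then $v=v_\nu$, since no nonzero component decays.

If $\Phi_-$ and $\Phi_-n$ are both left frames, this observation gives $nv_k=v_k$ for all $k$. Hence $n\in N_+$. For Jost frames on $\Gamma_k$ it also gives $nf_kv_k=f_kv_k$. Right frames are treated with the dual modules.

On $\mathbb R_\pm$ we have $C(\lambda-i0)=C(\lambda+i0)\dot\sigma$, where $\dot\sigma$ represents $\sigma_\pm$. Multiplication on the right by $\dot\sigma$ turns Jost frames for the upper side into Jost frames for the lower side, so that
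$$S(\lambda-i0)=\dot\sigma^{-1}S(\lambda+i0)\dot\sigma.\tag{1.11}$$
The last assertions follow from this and Morera's theorem. ∎

The Borel subalgebras
$$\mathfrak b_L(\lambda)=\operatorname{Ad}\Phi_-(0,\lambda)\,\mathfrak b_+,\qquad \mathfrak b_R(\lambda)=\operatorname{Ad}\Phi_+(0,\lambda)\,\mathfrak b_-$$
do not depend on the frames. They are opposite exactly when no $a_k(\lambda)$ vanishes. Fix a maximal compact subgroup $G_c$ adapted to $\mathfrak h$, and $G_c$-invariant norms with $|v_k|=1$.

**Lemma 1.4.** *As $\lambda\to\infty$, $a_k\to1$ locally uniformly in $u$. The subalgebras $\mathfrak b_L,\mathfrak b_R$ extend continuously in $(\lambda,u)$ to $\lambda=0$. For $0<|\lambda|\le1$ and $x\le0$,*
$$c^{-1}\le\frac{|\Phi_-(x)v_k|}{|Cv_k|\,e^{x\operatorname{Re}\omega_k(H)}}\le c,\tag{1.12}$$
*and the corresponding estimate holds for $\Phi_+$ on $x\geq0$.*

Proof: Since $V\subset\mathfrak n_+$, we have $\operatorname{Ad}C^{-1}u=O(z^{-1})$ in $L^1$ as $\lambda\to\infty$. For large $\lambda$ we may therefore take $\chi_\pm=1$. Then
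$$\psi,\quad\delta\psi,\quad S-1,\quad\delta S\quad\text{are all }O(z^{-1}).\tag{1.13}$$

For $|\lambda|\le1$ consider the Volterra equation
$$y(x)=y_0+\int_{-\infty}^xe^{(x-t)(\Lambda-\omega_k(H))}u(t)y(t)\,dt,\qquad y_0=Cv_k/|Cv_k|.$$
The matrix $\Lambda-\omega_k(H)$ is bounded and has spectrum in the closed left half-plane. By unitary triangularization, the kernel is bounded by a fixed polynomial in $|t|$ for $t\le x\le0$. Hence $y$ is uniformly bounded on $x\le 0$ and tends uniformly to $y_0$ at $-\infty$. The differential equation for $y$ then bounds $|y|$ from below on $x\le0$. By the observation in the preceding proof, $y=e^{-x\omega_k(H)}\Phi_-v_k/|Cv_k|$. This is (1.12).

The Borel subalgebra $\operatorname{Ad}C\,\mathfrak b_+$ contains $\Lambda(\lambda)$. By compactness of the flag variety, it tends as $\lambda\to0$ to the only Borel subalgebra containing $f$. So the line through $y_0$ converges, and by the Volterra equation so does the line through $y(0)$, locally uniformly in $u$. These lines, for $k=1,\dots,r$, determine $\mathfrak b_L$. The argument for $\mathfrak b_R$ is the same. ∎

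Call $u$ *nonresonant* if $\mathfrak b_L(0)$ and $\mathfrak b_R(0)$ are opposite. For the Schrödinger operator this is the absence of a zero-energy resonance. Call $u$ *generic* if, in addition, no $a_k(\lambda\pm i0)$ vanishes for real $\lambda\ne0$, and $\prod a_k$ has only simple zeros. The next lemma is the analogue of the genericity theorem of [BDT].

**Lemma 1.5.** *The generic potentials form an open dense set.*

Proof: Openness follows from Lemmas 1.2 and 1.4 and Rouché's theorem. For density it suffices to approximate a potential $u_0$ supported in an interval $(-x_0,x_0)$.

Let $T(\lambda,u)\in G$ be the transfer matrix over this interval. Then
$$T^{-1}\delta T(w)=\int\operatorname{Ad}\Phi^{-1}w\,dx,\qquad \Phi(-x_0)=1.$$
If $X$ is orthogonal to all these vectors, then $\operatorname{Ad}\Phi\,X$ restricts to zero on $V$ throughout the interval, and $X=0$ by (1.5). By compactness, there is a small finite-dimensional family of potentials through $u_0$, supported in the interval, on which $u\mapsto T(\lambda,u)$ is a submersion for every $\lambda$ in a given disc. Choose the disc so large that no $a_k$ vanishes outside it.

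For $\lambda\ne0$ we may take $S=e^{-x_0H}C^{-1}TCe^{-x_0H}$, which is also a submersion in $u$. By parametric transversality, for almost every $u$ in the family, $\lambda\mapsto S$ is transverse to every Bruhat cell. This holds in the open half-discs, and also for the restrictions to their real boundaries.

The real curves therefore stay in the open cell. The complex curves meet only the open cell and the cells $B_-\sigma_kB_+$, the latter transversally. On $B_-\sigma_kB_+$ only $a_k$ vanishes, and it does so to first order, since its derivative along $f_k$ is $b_k\ne0$.

Finally, nonresonance says that $\operatorname{Ad}T(0,u)\mathfrak b_-$ is opposite to $\mathfrak b_-$. This also holds for almost every $u$. ∎

## 2. Brackets of the scattering data.

For a holomorphic function $F$ on an open subset of $G$, define
$$(\nabla^-F,X)=\frac d{dt}F(Se^{tX})\Big|_{t=0},\qquad \nabla^+F=\operatorname{Ad}S\,\nabla^-F.$$
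Then
$$M_F=\operatorname{Ad}\Phi_-\nabla^-F=\operatorname{Ad}\Phi_+\nabla^+F$$
solves $D_\lambda M_F=0$. In this section and the next we use the frames (i) for nonreal $\lambda$ and the frames (ii) for real $\lambda$, with the corresponding $J$.

**Lemma 2.1.** *The gradient of $F(S(\lambda))$ is the restriction to $V$ of*
$$M_F-\chi_-\operatorname{Ad}\tilde\Phi_-(\nabla^-F)_{\mathfrak n_-^J}-\chi_+\operatorname{Ad}\tilde\Phi_+(\nabla^+F)_{\mathfrak n_+^J}.\tag{2.1}$$
*For nonreal $\lambda$ it is bounded and has a Schwartz derivative, and both depend continuously on $(\lambda,u)$.*

Proof: For a variation $w$ put $\xi_\pm=\Phi_\pm^{-1}\delta\Phi_\pm$. Then
$$\xi_\pm'=\operatorname{Ad}\Phi_\pm^{-1}w,\qquad \delta F=(\nabla^-F,\xi_-(0))-(\nabla^+F,\xi_+(0)).$$
Near $-\infty$, $\xi_-$ equals $\tilde\xi=\tilde\Phi_-^{-1}\delta\tilde\Phi_-=\operatorname{Ad}e^{-xH}(e^{-\psi}\delta e^\psi)$, whose $\mathfrak p_-$-component tends to zero.

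To the right of the support of $\chi_-$, both $\psi$ and $\tilde\xi$ lie in $\mathfrak p_-$, by (1.7). So the $\mathfrak n_+^J$-component of $\tilde\xi(x)$ is that of $-\int_x^\infty\chi_-\operatorname{Ad}\tilde\Phi_-^{-1}w$. These facts and their counterparts at $+\infty$ give (2.1).

Near $-\infty$ the expression (2.1) equals $\operatorname{Ad}(Ce^\psi e^{xH})(\nabla^-F)_{\mathfrak p_+}$, and there is a similar formula near $+\infty$. The last assertion follows from Lemma 1.2. ∎

Call a solution $M=\operatorname{Ad}\Phi_\pm X_M^\pm$ of $D_\lambda M=0$ *balanced* if
$$X_M^-\in\mathfrak p_+,\qquad X_M^+\in\mathfrak p_-,\qquad (X_M^-)_{\mathfrak h}+(X_M^+)_{\mathfrak h}=0.$$
As $x\to\pm\infty$, such a solution differs by a rapidly decreasing term from
$$\operatorname{Ad}C\Big[(X_M^\pm)_{\mathfrak h}+\sum_{k\in J}\big(e^{ix\kappa_k}(X_M^\pm)_{\alpha_k}+e^{-ix\kappa_k}(X_M^\pm)_{-\alpha_k}\big)\Big].\tag{2.2}$$
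Thus its mean values at the two ends are opposite. Put $\mathcal RX=\sum_{k\in J}(X_{\alpha_k}-X_{-\alpha_k})$.

**Lemma 2.2.** *Let $M$ be balanced at $\lambda$.*

*(a) If $N$ is balanced at a nonreal $\mu\ne\lambda$, then $\langle M,\ell_1N\rangle=0$.*

*(b) If $\lambda$ is nonreal and $N$ is balanced at $\lambda$, then $\langle M,\ell_1N\rangle=\int(E,[N,M])\,dx$.*

*(c) Let $N(\cdot,\mu)$ be a smooth family of balanced solutions on an interval in $\mathbb R_\pm$, and let $g$ be a test function on that interval, extended by zero to $\mathbb C$. Then $Y=\int g(\mu)N|_V\,d\mu$ has a Schwartz derivative, and*
$$\langle M,\ell_1Y\rangle=-\pi i\,g(\lambda)\big[(X_M^-,\mathcal RX_N^-)+(X_M^+,\mathcal RX_N^+)\big]_{\mu=\lambda}.\tag{2.3}$$

Proof: We begin with (c). The phases $\kappa_k$ have no stationary points, so $Y'$ is Schwartz by (2.2). Also $Y(+\infty)=-Y(-\infty)$. The limits of the function $Z$ in (1.2) come from those of $Y$ by a fixed linear map, so they too are opposite.

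By (1.2) and (1.5),
$$(M,\ell_1Y)=\int g\,(M,[E,N])\,d\mu-(M,Z)',$$
while $(M,N)'=(\mu-\lambda)(M,[E,N])$. Therefore
$$(M,\ell_1Y)=(M,\Theta)',\qquad \Theta=\text{p.v.}\int\frac{g(\mu)N(x,\mu)}{\mu-\lambda}\,d\mu-Z(x).$$

Insert (2.2) for $N$. The remainder tends to zero together with its $\mu$-derivative, and so contributes $o(1)$ to $\Theta$. The Cartan term and $Z$ contribute constants that are opposite at the two ends. For the other terms, (1.6) gives, for a test function $\varphi$,
$$\text{p.v.}\int\frac{\varphi(\mu)e^{\pm ix\kappa_k(\mu)}}{\mu-\lambda}\,d\mu=\mp\pi i\,(\operatorname{sgn}x)\,\varphi(\lambda)e^{\pm ix\kappa_k(\lambda)}+o(1).$$
The leading term is absent if $\lambda$ is outside the support of $\varphi$.

Thus at each end $(M,\Theta)$ is a trigonometric polynomial plus $o(1)$. It has a limit, since its derivative is integrable, and that limit must be the constant term of the polynomial. The product of the two mean values is the same at both ends, because both factors change sign, so it cancels in the difference. The remaining constant terms give (2.3).

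For (a), repeat the argument with $\Theta=N/(\mu-\lambda)-Z$. For (b), use $(M,\ell_1N)=(E,[N,M])-(M,Z)'$, and note that $(M,Z)$ has the same limit at both ends. ∎

## 3. Action-angle variables; continuous and discrete data.

On the open subset of $\Gamma_k$ where $a_kb_kc_kd_k\Delta_k\ne0$, define
$$p_k=\frac1{2\pi i}\log\frac{a_kd_k}{\Delta_k},\qquad q_k=\frac{\gamma_k}2\log\frac{c_k}{b_k}.\tag{3.1}$$
Branches of logarithms are chosen locally.

Call a nonreal point $\lambda_0$ *separated* if no two of the nodes $j$ with $a_j(\lambda_0)=0$ are adjacent. Suppose that $a_k$ has a zero of order $m$ at such a point. By (1.10), $b_kc_k=-\Delta_k\ne0$ there. So the formula for $q_k$ defines a holomorphic function near $\lambda_0$.

For nearby potentials, let $\lambda_1,\dots,\lambda_m$ be the zeros of $a_k$ near $\lambda_0$, and put $P(\lambda)=\prod(\lambda-\lambda_i)$. The discrete variables attached to $(k,\lambda_0)$ are defined by
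$$I_0=\sum_i\log\lambda_i,\qquad I_j=\frac1j\sum_i\lambda_i^j,\qquad q_k(\lambda)\equiv Q(\lambda)=\sum_{j=1}^m\theta_j\lambda^{j-1}\pmod P.\tag{3.2}$$
They are holomorphic in $u$ even where zeros merge. By Lemma 1.3 they do not depend on the frames. For a simple zero, $I_1$ is the zero itself and $\theta_1$ is the value of $q_k$ there.

**Theorem 3.1.** *Let $u$ be any Schwartz potential and let $s=1$ or $2$. Consider the variables (3.1), where they are defined, together with $I_{j+1-s}$ and $\theta_j$, $1\le j\le m$, for all separated zeros. On these variables the bracket $\{\,,\}_s$ is skew-symmetric, and*
$$\{p_k(\lambda),q_l(\mu)\}_s=\lambda^{s-1}\delta_{kl}\,\delta(\lambda-\mu),\qquad \{I_{i+1-s},\theta_j\}_s=\delta_{ij}.\tag{3.3}$$
*The first relation holds in the sense of distributions. The second refers to variables attached to the same pair $(k,\lambda_0)$. All brackets not determined by (3.3) and skew-symmetry are zero.*

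For $\mathfrak{sl}_n$, the matrix $B_k$ on $\Gamma_k$ is the $k$th diagonal block of [BS2] multiplied by a principal minor, which cancels in (3.1). Their spectral variable $\xi$ satisfies $\lambda=(i\xi)^n$. So the continuous relations for $s=1$ are Theorem 3.1 of [BS2], up to normalizing constants.

Proof: We drop the index $k$ where possible. By (1.5), passing from $s=1$ to $s=2$ multiplies the solution $N$ in Lemma 2.2 by its spectral parameter. So it is enough to calculate with $\ell_1$.

The function $p$ on $G$ is invariant under left and right translation by $\exp\mathfrak h$. The weights of $b$ and $c$ give
$$(\nabla^-q)_{\mathfrak h}=\frac{\alpha_k}{(\alpha_k,\alpha_k)}=-(\nabla^+q)_{\mathfrak h}.\tag{3.4}$$

*Continuous variables.* By (1.8) and (3.4), $M_p$ and $M_q$ are balanced on $\Gamma_k$. By Lemma 2.1 they are the gradients of $p$ and $q$.

If $F_1,F_2$ are functions of $B_k$, then
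$$(\nabla^\pm F_2,\mathcal R\nabla^\pm F_1)=\gamma_k^{-1}\big(\partial_fF_1\,\partial_eF_2-\partial_eF_1\,\partial_fF_2\big).\tag{3.5}$$
Here $\partial_e,\partial_f$ are derivatives under translation by $e_k,f_k$, on the right for $\nabla^-$ and on the left for $\nabla^+$. This expression is skew. For functions of two different blocks on the same half-line, the left side of (3.5) is zero by (1.8).

For $F_1=\log(ad/\Delta)$ and $F_2=\log(c/b)$ the derivatives are:

| | $\partial_eF_1$ | $\partial_fF_1$ | $\partial_eF_2$ | $\partial_fF_2$ |
|---|---|---|---|---|
| right | $c/d$ | $b/a$ | $-a/b$ | $d/c$ |
| left | $c/a$ | $b/d$ | $-d/b$ | $a/c$ |

In both cases (3.5) equals $-2/\gamma_k$. Hence (2.3) gives
$$\Big\{\int gp\,d\mu,\ q(\lambda)\Big\}_1=-\pi i\,g(\lambda)\cdot\frac1{2\pi i}\cdot\frac{\gamma_k}2\cdot\Big(-\frac4{\gamma_k}\Big)=g(\lambda).$$
The other continuous relations follow from (2.3) and the remarks after (3.5).

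*Discrete variables, generic $u$.* At a zero $\lambda_i$ of $a=a_k$, factor $S=m_-lm_+$ as in (1.9), with the set $\{k\}$. For a function $F$ of $B_k$, (1.8) gives
$$\nabla^-F(S)=\operatorname{Ad}m_+^{-1}\nabla^-F(l),\qquad \nabla^+F(S)=\operatorname{Ad}m_-\nabla^+F(l),$$
and $\nabla^\pm F(l)$ lie in $\mathfrak l_{\{k\}}$.

Because $a=0$, the entries $a,b,c$ are stationary under right translation by $e_k$ and under left translation by $f_k$. With (3.4), this shows that $M_a$ and $M_q$ are balanced. By Lemma 2.1 they are the gradients of $a$ and $q$ at fixed $\lambda$. Moreover,
$$\nabla^-a(l)\in\mathbb Ce_k,\qquad \nabla^+a(l)\in\mathbb Cf_k,\qquad \nabla^-q(l)\in\frac{\alpha_k}{(\alpha_k,\alpha_k)}+\mathbb Ce_k.$$
Consequently $M_a$ decays exponentially at both ends, and
$$[M_q,M_a]=M_a.\tag{3.6}$$

Let a dot denote $\partial/\partial\lambda$. Then $\dot a=(M_a,\dot\Phi_-\Phi_-^{-1}-\dot\Phi_+\Phi_+^{-1})$. Each function $(M_a,\dot\Phi_\pm\Phi_\pm^{-1})$ has $x$-derivative $(M_a,E)$. It vanishes at its own end $\pm\infty$, where $\dot\Phi_\pm\Phi_\pm^{-1}=O(|x|)$. Therefore
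$$\dot a=\int(E,M_a)\,dx.\tag{3.7}$$

The functionals $\lambda_i$ and $q^{(i)}=q(\lambda_i(u),u)$ have the balanced gradients
$$-M_a/\dot a,\qquad M_q-\dot q\,M_a/\dot a.$$
Lemma 2.2(b), with (3.6) and (3.7), gives
$$\{\lambda_i,q^{(i)}\}_s=-\{q^{(i)},\lambda_i\}_s=\lambda_i^{s-1},$$
and shows that each has zero bracket with itself. By parts (a) and (c), their brackets with the variables of any other zero, and with the continuous variables, vanish in either order.

For any group of $m$ simple zeros as in (3.2),
$$\sum_iq^{(i)}\lambda_i^{1-s}\,d\lambda_i=\sum_{j=1}^m\theta_j\,dI_{j+1-s}.$$
So the change to the variables $I,\theta$ is a canonical point transformation. This proves (3.3) at generic potentials.

*General $u$.* On a small fixed circle around $\lambda_0$,
$$\delta I_j=-\frac1{2\pi i}\oint\mu^{j-1}\frac{\delta a}a\,d\mu,\qquad Q(\lambda)=\frac1{2\pi i}\oint\frac{q(\mu)}{P(\mu)}\,\frac{P(\mu)-P(\lambda)}{\mu-\lambda}\,d\mu.\tag{3.8}$$
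The coefficients of $P$ are polynomials in $I_1,\dots,I_m$. By Lemma 2.1, the gradients of $I_j$ and $\theta_j$ are bounded with Schwartz derivative, continuously in $u$. By Lemma 1.2 and (2.2), the same is true of the continuous variables integrated against test functions. Every bracket in the theorem is therefore continuous in $u$, and Lemma 1.5 completes the proof. ∎

## 4. Action-angle variables; the symplectic forms.

Call $u$ *admissible* if the following conditions hold.

* It is nonresonant.
* Every nonreal zero of an $a_k$ is separated.
* If $a_k(\lambda_0+i0)$ or $a_k(\lambda_0-i0)$ vanishes at a real $\lambda_0\ne0$, then $k$ is the only such index, $\lambda_0\notin\Gamma_k$, and the zero is simple.

Generic potentials are admissible. Real zeros are allowed in order to cover, for example, the bound states of a real Schrödinger operator. By Lemmas 1.3 and 1.4, an admissible potential has finitely many zeros.

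The 2-form
$$\delta p_k\wedge\delta q_k=\frac{\gamma_k}{4\pi i\,\Delta_k}\Big[2\,\delta b_k\wedge\delta c_k-\delta\log(a_kd_k)\wedge(b_k\delta c_k-c_k\delta b_k)\Big]$$
remains regular where $b_k$ or $c_k$ vanishes. Define
$$\begin{aligned}\omega^{(s)}={}&\text{p.v.}\int_{\mathbb R}\sum_{k:\,\lambda\in\Gamma_k}\delta p_k\wedge\delta q_k\,\frac{d\lambda}{\lambda^{s-1}}+\sum_{\text{nonreal zeros}}\ \sum_{j=1}^m\delta I_{j+1-s}\wedge\delta\theta_j\\&+\sum_{\text{real zeros}}\frac{\delta\lambda_0}{\lambda_0^{s-1}}\wedge\frac{\delta q_k(\lambda_0+i0)+\delta q_k(\lambda_0-i0)}2.\end{aligned}\tag{4.1}$$
In the last sum, $\delta\lambda_0=-\delta a_k/\dot a_k$, and the boundary values of $q_k$ are computed with the frames (i). The principal value is needed only at real zeros.

**Theorem 4.1.** *Let $u$ be admissible and let $s=1$ or $2$. For all Schwartz functions $w$ and $Y$, with values in $V$ and $V^*$ respectively,*
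$$\omega^{(s)}(w,\ell_sY)=\langle Y,w\rangle.\tag{4.2}$$
*The integral converges absolutely at $0$ and at infinity.*

Thus, for functionals with Schwartz gradients $Y_1$ and $Y_2$, we have $\{F_1,F_2\}_s=\omega^{(s)}(\ell_sY_1,\ell_sY_2)$. Also, a variation $w$ that annihilates the differentials of the continuous and discrete data must be zero.

The proof rests on inverting the pencil $\ell_2-\lambda\ell_1$. Let $\lambda\ne0$ lie in a closed half-plane, with all $a_k(\lambda)\ne0$. Then $S=n_-tn_+$, with $n_\pm\in N_\pm$ and $t\in\exp\mathfrak h$. For $\mathfrak g$-valued 1-forms write
$$(\zeta\wedge\nu)(w_1,w_2)=(\zeta(w_1),\nu(w_2))-(\zeta(w_2),\nu(w_1)).$$

**Lemma 4.2.** *For Schwartz $w_2$ there is a unique bounded solution of $D_\lambda W=w_2$ such that, for some $\eta\in\mathfrak h$,*
$$\operatorname{Ad}C^{-1}W\to\eta\ \bmod\mathfrak n_+\ \ (x\to-\infty),\qquad \operatorname{Ad}C^{-1}W\to-\eta\ \bmod\mathfrak n_-\ \ (x\to+\infty).$$
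*Put $\Omega_\lambda(w_1,w_2)=\int(w_1,W)\,dx$. Then, for any frames,*
$$\Omega=\Omega^0-\tfrac12\varpi,\qquad \varpi=\big(n_-^{-1}\delta n_-\wedge\operatorname{Ad}t\,(\delta n_+n_+^{-1})\big),\tag{4.3}$$
*where, with $\delta_i$ the variation in the direction $w_i$,*
$$\begin{aligned}\Omega^0={}&\int_{-\infty}^0(w_1,\delta_2\Phi_-\Phi_-^{-1})\,dx+\int_0^\infty(w_1,\delta_2\Phi_+\Phi_+^{-1})\,dx\\&-\big((\Phi_+^{-1}\delta_1\Phi_+)(0),\,\delta_2S\,S^{-1}\big)-\tfrac12\big(S^{-1}\delta_1S,\,S^{-1}\delta_2S\big).\end{aligned}$$

Proof: A homogeneous solution $\operatorname{Ad}\Phi_-X$ satisfying the conditions has $X\in\eta+\mathfrak n_+$ and $\operatorname{Ad}S\,X\in-\eta+\mathfrak n_-$. Then $\operatorname{Ad}(tn_+)X$ lies in both of these sets, so $\eta=0$ and $X=0$. This proves uniqueness.

For existence, put $\tau=t^{-1}\delta_2t$ and
$$X^-=-\operatorname{Ad}n_+^{-1}\big(\delta_2n_+n_+^{-1}+\tfrac12\tau\big),\qquad X^+=\operatorname{Ad}n_-\big(n_-^{-1}\delta_2n_-+\tfrac12\tau\big).$$
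We have
$$S^{-1}\delta S=\operatorname{Ad}n_+^{-1}\big[\operatorname{Ad}t^{-1}(n_-^{-1}\delta n_-)+t^{-1}\delta t+\delta n_+n_+^{-1}\big],\tag{4.4}$$
so $\operatorname{Ad}S^{-1}X^+=X^-+S^{-1}\delta_2S$. It follows that the two expressions
$$W=\delta_2\Phi_\pm\Phi_\pm^{-1}+\operatorname{Ad}\Phi_\pm X^\pm\tag{4.5}$$
agree. They solve the problem with $\eta=-\tau/2$.

Let $\xi_\pm=\Phi_\pm^{-1}\delta_1\Phi_\pm$. The last terms of (4.5), paired with $w_1$ over the respective half-lines, give
$$(\xi_-(0),X^-)-(\xi_+(0),X^+)=(S^{-1}\delta_1S,X^-)-(\xi_+(0),\delta_2S\,S^{-1}).$$
By (4.4), the first term on the right is $-\frac12(S^{-1}\delta_1S,S^{-1}\delta_2S)-\frac12\varpi$. ∎

With the frames (i), $\Omega^0$ is holomorphic in each half-plane, including at the zeros of the $a_k$. It is continuous up to the real axis away from $0$.

**Lemma 4.3.** *Let $u$ be admissible. Away from the real zeros,*
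$$\Omega_{\lambda+i0}-\Omega_{\lambda-i0}=2\pi i\sum_{k:\,\lambda\in\Gamma_k}\delta p_k\wedge\delta q_k.\tag{4.6}$$
*Near a zero $\lambda_0$, the form*
$$\Omega-\sum_{k:\,a_k(\lambda_0)=0}\delta\log a_k\wedge\delta q_k\tag{4.7}$$
*is holomorphic if $\lambda_0$ is nonreal, and is continuous on each closed half-disc if $\lambda_0$ is real.*

Proof: Let $S=m_-lm_+$ as in (1.9). By (1.8),
$$n_-=m_-\prod_{k\in J}\exp\Big(\frac{c_k}{a_k}f_k\Big),\qquad n_+=\prod_{k\in J}\exp\Big(\frac{b_k}{a_k}e_k\Big)\,m_+,\qquad t^{\alpha_k}=\frac{a_k^2}{\Delta_k}.$$
Since $\mathfrak l_J$ is orthogonal to $\mathfrak n_\pm^J$,
$$\varpi=\big(m_-^{-1}\delta m_-\wedge\operatorname{Ad}l\,(\delta m_+m_+^{-1})\big)+\sum_{k\in J}\varpi_k,\tag{4.8}$$
where
$$\varpi_k=\gamma_k\frac{a^2}\Delta\,\delta\Big(\frac ca\Big)\wedge\delta\Big(\frac ba\Big)=\frac{bc}\Delta\,\delta q\wedge\delta\log\frac{bc}{a^2}.$$

Near $\lambda_0$ take $J=\{k:a_k(\lambda_0)=0\}$ in (4.8). The first term is regular by (1.9). Since $bc/\Delta=-1+ad/\Delta$, the form $\varpi_k-2\,\delta q\wedge\delta\log a$ is regular too. This proves (4.7).

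On $\mathbb R_\pm$ take $J=J_\pm$, and use Jost frames related as in (1.11). Then $\Omega^0$ and the first term of (4.8) are the same on the two sides. Each $B_k$ is conjugated by an antidiagonal matrix independent of $u$. This exchanges $a$ with $d$, preserves $bc$, and reverses the sign of $\delta q$. The jump of $-\frac12\varpi_k$ is therefore
$$\frac{bc}\Delta\,\delta\log\frac{bc}{ad}\wedge\delta q=\delta\log\frac{ad}\Delta\wedge\delta q=2\pi i\,\delta p\wedge\delta q.$$
This is an identity of rational forms in $a,b,c,d$, so it persists where $bc=0$. ∎

**Lemma 4.4.** *Fix Schwartz functions $w_1,w_2$. Then $\Omega_\lambda(w_1,w_2)=O(|\lambda|^{-2/h})$ at infinity. If $u$ is nonresonant, $\Omega_\lambda(w_1,w_2)$ is bounded near $\lambda=0$.*

Proof: For large $\lambda$, (1.13) and (4.5) give $\operatorname{Ad}C^{-1}W=O(z^{-1})$ uniformly in $x$. Also $\operatorname{Ad}C^{-1}w_1=O(z^{-1})$ in $L^1$. This proves the first statement.

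Near $0$ the matrix $C$ degenerates, so we use a unitary gauge instead. Write the Iwasawa decomposition as $\Phi_-=K_-\Psi$, with $K_-\in G_c$ and $\Psi\in B_+$. Then $\tilde A=\Psi'\Psi^{-1}$ is a fixed real-linear projection of $\operatorname{Ad}K_-^{-1}A$, so it is uniformly bounded. The function $\tilde W=\operatorname{Ad}K_-^{-1}W$ satisfies
$$\tilde W'=[\tilde A,\tilde W]+\operatorname{Ad}K_-^{-1}w_2.\tag{4.9}$$
For fixed $\lambda$, the element $K_-^{-1}Ce^\psi=\Psi e^{-xH}$ stays bounded in $B_+$ as $x\to-\infty$. Hence $\tilde W\to\eta$ modulo $\mathfrak n_+$.

The system (4.9) is triangular with respect to height. We have $\Psi v_k=|\Phi_-v_k|v_k$. So by (1.12), the diagonal propagator on $\mathfrak g_\alpha$ from $y$ to $x$ is at most $ce^{(x-y)\operatorname{Re}\alpha(H)}$ for $x,y\le0$.

Integrate the negative root components from $-\infty$, in order of increasing height. They decrease rapidly on $x\le0$, uniformly in $\lambda$. The Cartan component is then $\eta+O(1)$. Finally, integrate the positive root components from $x=0$, again in order of increasing height. This gives
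$$|W(x)|\le c\,(1+|\eta|+|W(0)|)(1+|x|)^h\tag{4.10}$$
for $x\le0$. The same argument applies on $x\ge0$, with $\Phi_+\in K_+B_-$.

At $x=0$ we have now found $X_\pm\in\mathfrak n_\pm$ such that
$$W(0)=\operatorname{Ad}K_-(\eta+X_+)+O(1)=\operatorname{Ad}K_+(-\eta+X_-)+O(1).$$
By the uniqueness argument in Lemma 4.2, the linear map
$$(\eta,X_+,X_-)\mapsto\operatorname{Ad}K_-(\eta+X_+)-\operatorname{Ad}K_+(-\eta+X_-)$$
is invertible whenever $\operatorname{Ad}K_-\mathfrak b_+$ and $\operatorname{Ad}K_+\mathfrak b_-$ are opposite. These subalgebras are $\mathfrak b_L(\lambda)$ and $\mathfrak b_R(\lambda)$. By Lemma 1.4 and nonresonance, for small $\lambda$ the pair $(K_-,K_+)$ stays in a compact set on which the map is invertible. So $\eta$ and $W(0)$ are bounded, and (4.10) proves the lemma. ∎

Proof of Theorem 4.1: By (1.4), the solution $W$ belonging to $w_2=(\ell_2-\lambda\ell_1)Y$ is the Schwartz function $\hat Y+\lambda Z$. Hence
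$$\varphi(\lambda):=\Omega_\lambda(w,\ell_1Y)=\frac{\Omega_\lambda(w,\ell_2Y)-\langle Y,w\rangle}\lambda.\tag{4.11}$$
By Lemma 4.4, $\varphi$ is bounded near $0$, and
$$\varphi(\lambda)=-\langle Y,w\rangle/\lambda+O(|\lambda|^{-1-2/h})\qquad(\lambda\to\infty).$$
Its jump across $\mathbb R$ is therefore integrable at $0$ and at infinity.

Apply Cauchy's theorem in the two half-planes, indenting at $0$ and at the real zeros. The indentations at $0$ contribute nothing in the limit, and we obtain
$$\langle Y,w\rangle=\frac1{2\pi i}\,\text{p.v.}\int_{\mathbb R}\big[\varphi(\lambda+i0)-\varphi(\lambda-i0)\big]\,d\lambda-\sum\operatorname{Res}\varphi.$$
At a real zero, the residue means the average of the limits of $(\lambda-\lambda_0)\varphi$ from the two sides. These limits exist by (4.7).

By (4.11), for either value of $s$ the jumps and residues of $\varphi$ are those of $\lambda^{1-s}\Omega_\lambda(w,\ell_sY)$. So (4.6) gives the integral in (4.1), and (4.7) gives the terms for the real zeros.

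At a nonreal zero, $a_k/P$ is holomorphic and nonzero, and $q_k=Q+Pg$ with $g$ holomorphic. Since $\delta P\wedge\delta P=0$, the form $\delta\log a_k\wedge\delta q_k$ has the same principal part as $\delta\log P\wedge\delta Q$. By (3.8),
$$-\operatorname{Res}\big(\lambda^{1-s}\,\delta\log P\wedge\delta Q\big)=\sum_{j=1}^m\delta I_{j+1-s}\wedge\delta\theta_j.$$
These are the remaining terms of (4.1). ∎

## 5. Complete integrability of the Drinfel'd–Sokolov flows.

Each flow of the hierarchy has a zero curvature form $u_t=D_\lambda U$ [DS]. Here $U$ is a polynomial in $\lambda$ and a differential polynomial in $u$, and its value at $u=0$ commutes with $\Lambda(\lambda)$. Write this value as $\operatorname{Ad}C\,H_U(\lambda)$, with $H_U\in\mathfrak h$.

**Theorem 5.1.** *(a) Along any Schwartz solution of a flow of the hierarchy, the variables $p_k$ and $I_j$ are constant, and*
$$\frac{dq_k}{dt}=-\gamma_k\,\alpha_k(H_U)\quad\text{on }\Gamma_k,\qquad \frac{dQ}{dt}\equiv-\gamma_k\,\alpha_k(H_U)\pmod P.$$
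*Thus all the angles are linear in $t$.*

*(b) Let $u$ be admissible, without real zeros, and suppose that $b_kc_k\ne0$ almost everywhere on each $\Gamma_k$. Let $F$ have a Schwartz gradient and satisfy $\{F,p_k(\lambda)\}_s=\{F,I_j\}_s=0$ at $u$ for all the actions. Then at $u$*
$$\delta F=\sum_k\int_{\Gamma_k}\{F,q_k(\lambda)\}_s\,\delta p_k(\lambda)\,\frac{d\lambda}{\lambda^{s-1}}+\sum_{\text{zeros}}\sum_j\{F,\theta_j\}_s\,\delta I_{j+1-s}.$$
*Any two such functionals commute at $u$.*

Proof: If the gradient of a variable is a balanced solution $M$, then by (2.2) its time derivative is
$$\int(M,D_\lambda U)\,dx=(M,U)\Big|_{-\infty}^{\infty}=\big((X_M^+)_{\mathfrak h}-(X_M^-)_{\mathfrak h},\,H_U\big).$$
This is zero for $p_k$ and for a zero $\lambda_i$ of a generic potential. By (3.4) it is $-\gamma_k\alpha_k(H_U)$ for the corresponding angles. This proves (a) for the continuous variables, and for the discrete variables at generic potentials.

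The discrete assertions are identities for $\delta I_j(D_\lambda U)$ and $\delta\theta_j(D_\lambda U)$, both sides of which are continuous in $u$. They extend to all separated zeros by Lemma 1.5.

For (b), put $Y=\delta F/\delta u$ in (4.2). The hypothesis says that all $\delta p_k(\lambda)$ and $\delta I_j$ annihilate $\ell_sY$. The terms of (4.1) that remain give the stated formula. Evaluating that formula on the Hamiltonian vector field of a second such functional gives zero. ∎

The hypotheses of (b) hold on a dense set. Indeed, in the families used for Lemma 1.5, $b_kc_k$ is real analytic on $\Gamma_k$, and for almost every $u$ it is nonzero at a prescribed point. At all such potentials, the continuous and discrete actions together form a maximal commuting family, in the sense of (b), for each of the two brackets.
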